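\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}

\newcommand{\EE}{{\mathcal{E}}}
\newcommand{\ZZ}{{\mathbf{Z}}_+}

\begin{document}
\title{Concavity of entropy under thinning\\ by comparison with the Poisson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu and Johnson (2009) showed that independent ultra-log-concave random variables $X$ and $Y$ satisfy
$$H(T_\alpha X+T_\beta Y)\geq \alpha H(X)+\beta H(Y)$$
for $\alpha,\beta\geq 0$ with $\alpha+\beta\leq 1$, where $T_\alpha$ is thinning and $H$ is entropy. We give a short, self-contained proof that involves no differentiation in the thinning parameters. The idea is that, for given means, the difference between the two sides is smallest when $X$ and $Y$ are Poisson. This follows from Han's inequality and from a concavity property of log-factorials, which takes one application of Jensen's inequality. The same argument weakens the hypothesis to domination by a Poisson in the convex order, and it extends to the monotonicity theorem of Johnson and Yu (2010).
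\end{abstract}

\section{Introduction}
The subject of this note is the entropy of a sum of independent counts, when each counted item is retained only with a certain probability.

\begin{definition}[R\'{e}nyi, \cite{R}]
Let $X$ take values in $\ZZ=\{0,1,\ldots\}$ and let $\alpha\in[0,1]$. The $\alpha$-thinning of $X$ is
$$T_\alpha X=B_1+\cdots+B_X,$$
where $B_1,B_2,\ldots$ are independent Bernoulli$(\alpha)$ variables, independent of $X$.
\end{definition}

Different thinnings in one expression are independent. For a fixed integer $x$, the variable $T_\alpha x$ is binomial.

Logarithms are natural, $H$ is entropy, and $D(\cdot\|\cdot)$ is relative entropy. The Poisson law ${\rm Po}(\lambda)$ has probability mass function (pmf) $po(i;\lambda)=e^{-\lambda}\lambda^i/i!$. Following \cite{YJ}, we put
$$D(X)=D(X\|{\rm Po}(EX)),\qquad \EE(t)=H({\rm Po}(t)).$$
A variable with pmf $f$ is {\it ultra-log-concave} (ULC) if the sequence $i!f_i$ is log-concave; as usual, this includes the requirement that the support be an interval. Such a sequence grows at most geometrically, so ULC variables have finite moments of all orders.

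Thinning by $\alpha$ acts on counts much as scaling by $\sqrt{\alpha}$ acts on continuous variables, with the Poisson in place of the normal \cite{J07,HJK,Y09}. Under this correspondence, the linear form of the entropy power inequality \cite{DCT} becomes the following statement.

\begin{theorem}[Yu and Johnson, \cite{YJ}]
\label{main}
Let $X$ and $Y$ be independent and ULC, and let $\alpha,\beta\geq 0$ with $\alpha+\beta\leq 1$. Then
$$H(T_\alpha X+T_\beta Y)\geq \alpha H(X)+\beta H(Y).$$
\end{theorem}

The proof in \cite{YJ} splits entropy into a relative entropy and a Poisson cross-entropy, as in \cite{J07}. The first part is handled by quoting Yu's thinning lemma. The second is differentiated twice in $\alpha$, with $\beta=1-\alpha$. The result is arranged into two double sums, and each is bounded by Chebyshev's rearrangement inequality, using the fact that thinning preserves the ULC class. A further proposition covers $\alpha+\beta<1$. Johnson and Yu \cite{JY} later obtained a many-variable generalization by analyzing a Hessian. For Bernoulli sums, Theorem \ref{main} also follows from the Shepp--Olkin concavity theorem of Hillion and Johnson \cite{HJ}.

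We keep the splitting, but we fix $\alpha$ and $\beta$ and vary the laws of $X$ and $Y$. This leads to a stronger statement, which appears to be new.

\begin{theorem}
\label{comp}
Let $X$ and $Y$ be independent and ULC, with means $\lambda$ and $\mu$. For all $\alpha,\beta\in[0,1]$,
\begin{multline}
\label{compineq}
H(T_\alpha X+T_\beta Y)-\alpha H(X)-\beta H(Y)\\
\geq \EE(\alpha\lambda+\beta\mu)-\alpha\EE(\lambda)-\beta\EE(\mu).
\end{multline}
\end{theorem}

The right side of (\ref{compineq}) is the value of the left side for Poisson inputs. When $\alpha+\beta\leq 1$ it is nonnegative, because $\EE$ is concave, and Theorem \ref{main} follows.

The new step is to notice that, with the means fixed, the cross-entropy part is the expectation of a function of $(X,Y)$ that is concave in each argument separately. The inputs can therefore be replaced by Poisson variables one at a time. This needs neither the second derivative in $\alpha$ nor any closure property of the ULC class, and $\alpha+\beta<1$ is not a separate case. The use of convex comparison in entropy problems of this kind is taken from Yu \cite{Y09,Yc}.

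Section II proves three known facts, so that the argument relies only on textbook properties of entropy \cite{CT}. Section III proves Theorems \ref{comp} and \ref{main}, and Section IV gives two extensions.

\section{Preliminary observations}
If $X$ has mean $\lambda$ and a finite second moment, then expanding the definition of $D(X)$ gives
\begin{equation}
\label{split}
H(X)=E\log X!-D(X)+\lambda-\lambda\log\lambda,
\end{equation}
with all terms finite and $0\log 0=0$. Write $\Delta\phi(k)=\phi(k+1)-\phi(k)$. The second difference of $\log k!$ is the decreasing function
$$\psi(k)=\log\Bigl(1+\frac{1}{k+1}\Bigr).$$

Ultra-log-concavity enters through the following comparison, which is the classical two-crossing argument (Whitt \cite{W}; see also \cite{Yc}).

\begin{lemma}
\label{cx}
Let $X$ be ULC and let $X'$ be Poisson with the same mean. If $\phi$ is concave on $\ZZ$ and $\phi(i)=O(i^2)$, then $E\phi(X)\geq E\phi(X')$.
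\end{lemma}
\begin{IEEEproof}
Let $f$ and $p$ be the two pmfs, and assume $f\neq p$. They have the same mass and mean, so $\sum_i\ell(i)(f_i-p_i)=0$ for every affine $\ell$. Since $f_i/p_i$ is log-concave, $I=\{i: f_i\geq p_i\}$ is a nonempty interval; call its least element $a$. If $I$ were unbounded, the choice $\ell(i)=i-a$ would make every term of the sum nonnegative and force $f=p$. Thus $I=\{a,\ldots,b\}$.

Let $\ell$ agree with $\phi$ at $a$ and $b+1$. By concavity, $\phi\geq\ell$ on $I$ and $\phi\leq\ell$ off $I$. Hence
$$E\phi(X)-E\phi(X')=\sum_i(\phi(i)-\ell(i))(f_i-p_i)\geq 0.$$
\end{IEEEproof}

Next is Yu's thinning lemma. It was proved in \cite{Y09} by differentiation and truncation, and recently by Kavvadias \cite{K} with the Poisson--F\"{o}llmer process. We deduce it from the argument behind Han's inequality \cite{Han}.

\begin{lemma}
\label{thin}
If $EX^2<\infty$ and $\alpha\in[0,1]$, then $D(T_\alpha X)\leq\alpha D(X)$.
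\end{lemma}
\begin{IEEEproof}
Assume $\alpha>0$ and $\lambda=EX>0$. Drop $X$ balls independently and uniformly into $n$ boxes, and let $N_1,\ldots,N_n$ be the box counts. The sum $N_1+\cdots+N_k$ has the law of $T_{k/n}X$. Given this sum, $(N_1,\ldots,N_k)$ is multinomial with equal cell probabilities, exactly as for $k$ independent ${\rm Po}(\lambda/n)$ variables. By the chain rule,
\begin{align*}
D(T_{k/n}X)&=D\bigl((N_1,\ldots,N_k)\,\|\,{\rm Po}(\lambda/n)^{\otimes k}\bigr)\\
&=-k\,E\log po(N_1;\lambda/n)-H(N_1,\ldots,N_k).
\end{align*}
The counts are exchangeable and conditioning reduces entropy, so $H(N_k|N_1,\ldots,N_{k-1})$ is nonincreasing in $k$. The displayed expression is therefore convex in $k$. It equals $0$ at $k=0$ and $D(X)$ at $k=n$, whence $D(T_{k/n}X)\leq (k/n)D(X)$.

Take $k=\lceil n\alpha\rceil$. Then $T_\alpha X$ is a further thinning of $T_{k/n}X$, and thinning maps Poisson laws to Poisson laws. Data processing gives $D(T_\alpha X)\leq (k/n)D(X)$. Let $n\to\infty$.
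\end{IEEEproof}

The last fact is standard, and is noted in \cite{YJ}.

\begin{lemma}
\label{pois}
The function $\EE$ is concave on $[0,\infty)$, and $\EE(0)=0$.
\end{lemma}
\begin{IEEEproof}
Let $N\sim{\rm Po}(t)$. By (\ref{split}), $\EE(t)=E\log N!+t-t\log t$, which is continuous and vanishes at $0$. For polynomially bounded $\phi$, termwise differentiation gives $\frac{\rm d}{{\rm d}t}E\phi(N)=E\Delta\phi(N)$. So, for $t>0$,
$$\EE''(t)=E\psi(N)-\frac1t\leq E\frac{1}{N+1}-\frac1t=-\frac{e^{-t}}{t}<0.$$
\end{IEEEproof}

\section{Proof of Theorems \ref{main} and \ref{comp}}
The separate concavity described in Section I comes down to one estimate.

\begin{lemma}
\label{key}
For $x\in\ZZ$ and $\alpha\in[0,1]$, we have $\alpha E\psi(T_\alpha x)\leq\psi(x)$.
\end{lemma}
\begin{IEEEproof}
Let $R=B_{x+1}/(B_1+\cdots+B_{x+1})$, with $0/0=0$. By symmetry, $ER\leq 1/(x+1)$. Also $R=1/(T_\alpha x+1)$ when $B_{x+1}=1$, and $R=0$ otherwise. By Jensen's inequality,
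$$\alpha E\psi(T_\alpha x)=E\log(1+R)\leq\log(1+ER)\leq\psi(x).$$
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{comp}]
Put $Z=T_\alpha X+T_\beta Y$, and for $x,y\in\ZZ$ define
$$\Psi(x,y)=E\log(T_\alpha x+T_\beta y)!-\alpha\log x!-\beta\log y!.$$
Applying (\ref{split}) to $Z$, $X$ and $Y$, we write the left side of (\ref{compineq}) as
\begin{equation}
\label{gap}
\bigl[\alpha D(X)+\beta D(Y)-D(Z)\bigr]+E\Psi(X,Y)+c,
\end{equation}
where $c$ depends only on $\alpha,\beta,\lambda,\mu$. Let $X'\sim{\rm Po}(\lambda)$ and $Y'\sim{\rm Po}(\mu)$, with all four variables independent. It suffices to show that neither of the first two terms of (\ref{gap}) increases when $(X,Y)$ is replaced by $(X',Y')$.

The bracket vanishes for $(X',Y')$. For $(X,Y)$ it is nonnegative since, as in \cite{YJ}, data processing and Lemma \ref{thin} give
$$D(Z)\leq D(T_\alpha X)+D(T_\beta Y)\leq\alpha D(X)+\beta D(Y).$$

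For the second term, note that raising $x$ by one adds an independent Bernoulli$(\alpha)$ variable to $T_\alpha x$. Thus
$$\Delta_x E\phi(T_\alpha x+T_\beta y)=\alpha E\Delta\phi(T_\alpha x+T_\beta y)$$
for any $\phi$. Using this twice, then the monotonicity of $\psi$, and then Lemma \ref{key}, we get
\begin{align*}
\Delta_x^2\Psi(x,y)&=\alpha^2E\psi(T_\alpha x+T_\beta y)-\alpha\psi(x)\\
&\leq\alpha^2E\psi(T_\alpha x)-\alpha\psi(x)\leq 0.
\end{align*}
So $\Psi$ is concave in $x$, and likewise in $y$. Since $\log k!\leq k^2$, we have $\Psi(x,y)=O(x^2+y^2)$. Lemma \ref{cx}, applied to each argument in turn, now gives
$$E\Psi(X,Y)\geq E\Psi(X',Y)\geq E\Psi(X',Y').$$
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{pois} at the points $\lambda,\mu,0$ with weights $\alpha,\beta,1-\alpha-\beta$. This shows that the right side of (\ref{compineq}) is nonnegative.
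\end{IEEEproof}

\section{Weaker hypotheses and monotonicity}
The proof used only the conclusion of Lemma \ref{cx}, which itself implies a finite second moment. Theorems \ref{main} and \ref{comp} therefore hold whenever $X$ and $Y$ are independent and each is smaller in the convex order than the Poisson variable with the same mean. By a theorem of Daly \cite{Da}, this covers sums of negatively related indicators. The class is strictly larger than the ULC class. For example, the uniform law on $\{0,1,2\}$ is not ULC, but the proof of Lemma \ref{cx} applies to it with $I=\{2\}$.

Some hypothesis is necessary. If $X$ and $Y$ are independent and geometric with the same positive mean, then $T_{1/2}X+T_{1/2}Y$ has that mean but is not geometric. Its entropy is smaller than $H(X)$, because the geometric law uniquely maximizes entropy on $\ZZ$ for a given mean.

Lemma \ref{key} also replaces the Hessian analysis in the monotonicity theorem of \cite{JY}. For this extension only, we quote one further result, as \cite{JY} does. By \cite[Theorem 5]{Y09}, independent variables $U_1,\ldots,U_n$ on $\ZZ$ with finite means, $n\geq2$, satisfy
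\begin{equation}
\label{loo}
(n-1)D\Bigl(\sum_i U_i\Bigr)\leq\sum_l D\Bigl(\sum_{i\neq l}U_i\Bigr).
\end{equation}

\begin{theorem}[Johnson and Yu, \cite{JY}]
Let $X_1,\ldots,X_n$ be independent and ULC, with $n\geq 2$, and let $\alpha_1,\ldots,\alpha_n>0$ sum to one. Put $\gamma_l=1-\alpha_l$, $Z=\sum_iT_{\alpha_i}X_i$ and $Z_l=\sum_{i\neq l}T_{\alpha_i/\gamma_l}X_i$. Then
$$(n-1)H(Z)\geq\sum_l\gamma_lH(Z_l).$$
\end{theorem}
\begin{IEEEproof}
Split each entropy by (\ref{split}). The sum $\sum_{i\neq l}T_{\alpha_i}X_i$ has the law of $T_{\gamma_l}Z_l$, so (\ref{loo}) and Lemma \ref{thin} give $(n-1)D(Z)\leq\sum_l\gamma_lD(Z_l)$. Both sides vanish for Poisson inputs.

Now fix the inputs at $X_i=x_i$. The second difference in $x_j$ of $(n-1)E\log Z!-\sum_l\gamma_lE\log Z_l!$ is
$$\alpha_j^2\sum_{l\neq j}\bigl[E\psi(Z)-\gamma_l^{-1}E\psi(Z_l)\bigr].$$
Each summand is nonpositive. Indeed, $Z$ is stochastically larger than $T_{\gamma_l}Z_l$, so Lemma \ref{key}, applied conditionally on $Z_l$, gives
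$$\gamma_lE\psi(Z)\leq\gamma_lE\psi(T_{\gamma_l}Z_l)\leq E\psi(Z_l).$$
By Lemma \ref{cx}, it is thus enough to treat Poisson inputs. That case follows from Lemma \ref{pois}, since $\sum_l\gamma_l=n-1$ and $\sum_l\gamma_lEZ_l=(n-1)EZ$.
\end{IEEEproof}

The convex order hypothesis suffices here as well.

\end{document}
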